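# Prethermal light cone of the nonlinear kicked rotor beyond the Bogoliubov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave quenched into a nonlinear kicked rotor with weak random phases is predicted to lose its coherence inside a light cone. The prediction relies on linearized equations and is restricted to weak kicks and subsonic flow. Here we prove a limit theorem for the full nonlinear map on the infinite lattice. At any multiple of the coherence time, the wave function converges to $e^{i\Theta}$, with $\Theta$ an explicit Gaussian field. For uncorrelated phases, we treat the fluid at rest under weak kicks. We show that the light-cone law is then exact although the linearized solution for the density is wrong at leading order, and we compute that error. For correlated phases, the theorem also covers moving fluids, kicks of finite strength and supersonic flow, where the horizon and the decay rate of the coherence take a different form.

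## I. Introduction

After a quench, a weakly interacting Bose gas can remain for a long time in a prethermal state made of almost independent phonons. In a one-dimensional random potential, Bogoliubov theory predicts exponentially decaying coherence, both after a quench [1] and in a stationary flow [2].

The nonlinear kicked rotor (NKR) [3,4] is a periodically driven version of this problem. Martinez, Larré, Delande and Cherroret [5] obtained its prethermal coherence function for weak kicks and subsonic flow, and found agreement with simulations. Their derivation replaces momentum and time by continuous variables and drops the nonlinear terms. The last step is delicate. If the phonons have amplitude $\varepsilon$, coherence is lost after a time of order $\varepsilon^{-2}$ in phonon units. By then the neglected terms can have an effect of order one.

To our knowledge, no existing result controls these terms. Mu *et al.* [6] diagonalized the linearized Floquet map and simulated adiabatic ramps. Rigorous long-wave limits of the Gross–Pitaevskii equation [7,8] and stability theorems for its split-step version [9] concern small smooth perturbations without disorder. Vassilev and Wu [10] control the spectrum of the β-FPUT chain beyond the nonlinear time. That chain is undriven, has no disorder or quadratic nonlinearity, and starts with independent mode phases.

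In this article, we determine the weak-disorder limit of the NKR without any of these approximations. We obtain the joint law of the wave function at several momenta and times. We also extend the light-cone law to finite kicks and supersonic flow, and find a nonlinear effect that Bogoliubov theory misses.

Section II recasts the map in exact hydrodynamic form. Section III states the results and reduces them to a bound on the fluctuations. That bound is proved for uncorrelated phases in Sec. IV and for correlated phases in Sec. V. Section VI concludes, and one variance estimate is left to the Appendix.

## II. Exact hydrodynamic form of the nonlinear kicked rotor

### A. The model

We set $\hbar$, the period and the momentum spacing to unity, and divide the wave function by its initial amplitude. Up to a global phase, one period acts on $\psi_k$, $k\in\mathbb Z$, as

$$\psi^+=e^{iK[\cos(x-\phi)-\cos\phi]}\psi(t),\qquad \psi_k(t+1)=e^{-i[\alpha_k+\gamma(|\psi^+_k|^2-1)]}\psi^+_k, \tag{1}$$

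with $\psi_k(0)=1$. Here $e^{ix}$ is the shift $\psi_k\to\psi_{k+1}$, $K>0$, $|\phi|<\pi/2$, and $\gamma=g\rho_0>0$ is the interaction energy.

The random phases are

$$\alpha_k=\sigma\sum_jf_j\,\zeta_{k+j},\qquad \sum_jf_j=1. \tag{2}$$

The $\zeta_j$ are independent copies of a fixed bounded variable of mean zero and variance one. *Uncorrelated* phases have $f_j=\delta_{j0}$. The uniform disorder of width $W$ in Ref. [5] is of this type, with $\sigma^2=W^2/12$.

*Correlated* phases have $f_j\propto f(j/\ell)$. The profile $f\ge0$ is fixed, continuous and compactly supported, and satisfies $|\hat f(p)|\le Ce^{-|p|^\nu/C}$ for some $\nu\in(0,1)$. The bump $e^{-1/(1-y^2)}$ has $\nu=1/2$.

### B. Weak-disorder regimes

The speed of sound, healing length, Mach number, disorder parameter and coherence length are

$$c=\sqrt{\gamma K\cos\phi},\quad \xi=\frac c\gamma,\quad M=\frac{K\sin\phi}{c}=\xi\tan\phi,\quad \varepsilon=\frac\sigma c,\quad \lambda=\varepsilon^{-2}. \tag{3}$$

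We let $\varepsilon\to0$ at fixed $M$ in one of three regimes. Below, $A$ is any fixed constant and $\ll$ means that the ratio tends to zero.

- **(i)** Uncorrelated phases, $\phi=0$, $\xi\le A\varepsilon$ and $\varepsilon^A\le c\le A\varepsilon$.
- **(ii)** Correlated phases, $|M|<1$, $\xi\le A$, $|\tan\phi|\le A$ and $1\ll\ell\ll\lambda\le c^{-A}$.
- **(iii)** Correlated phases with $\ell\ll\lambda\ll\ell^{1+\nu}$, and any fixed $K,\gamma,\phi$ with $K\cos\phi<\pi/2$, $\gamma\tan(K\cos\phi)<1$ and $|M|\ne1$.

Regime (i) contains the limit $K\propto W\to0$ at any fixed $\gamma$, which is the low-energy limit of Ref. [5] for the fluid at rest. In regime (ii), $\ell$ may diverge arbitrarily slowly. Regime (iii) requires neither weak kicks nor subsonic flow.

In all three, $c$, $\xi$ and $\tan\phi$ are bounded. We write $C$ for constants independent of $\varepsilon$, $\|\cdot\|_p$ for lattice $l^p$ norms, and $\mathbb E$ for the disorder average.

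### C. Hydrodynamic equations

Let $\nabla^+h_k=h_{k+1}-h_k$ and $\nabla^-h_k=h_k-h_{k-1}$, and define

$$\psi=\sqrt\rho\,e^{i\theta},\quad \rho=1-\xi m,\quad r=\nabla^+\theta,\quad z=(m,r),\quad a=\alpha/c. \tag{4}$$

The kick is the unit-time flow of $\dot\psi_k=\frac{iK}2(e^{-i\phi}\psi_{k+1}+e^{i\phi}\psi_{k-1})-iK\cos\phi\,\psi_k$. Introduce the integrated current $\Phi$, initially zero, with $m=\nabla^-\Phi$. The kick becomes the flow, during a time $c$, of $\dot\Phi=j$ and $\dot\theta=b$, where

$$\begin{aligned}
j_k&=\sqrt{\rho_k\rho_{k+1}}\,(\sin r_k-\tan\phi\cos r_k)+\tan\phi,\\
b_k&=\frac\xi2\Big[\sqrt{\tfrac{\rho_{k+1}}{\rho_k}}(\cos r_k+\tan\phi\sin r_k)+\sqrt{\tfrac{\rho_{k-1}}{\rho_k}}(\cos r_{k-1}+\tan\phi\sin r_{k-1})-2\Big].
\end{aligned} \tag{5}$$

The second step of Eq. (1) is linear: $\theta\to\theta+c(m-a)$. These equations are exact as long as $\|z\|_\infty$ stays below a small constant.

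The linear parts of $j_k$ and $b_k$ are $r_k+\frac M2(m_k+m_{k+1})$ and $\frac M2(r_k+r_{k-1})-\frac{\xi^2}4\nabla^+\nabla^-m_k$. On a mode $e^{iqk}$, put $\kappa=2\sin(q/2)$, $\beta=c\xi\kappa^2/2$ and $\operatorname{sinc}\beta=\sin\beta/\beta$. One period then reads

$$\binom\Phi\theta(t+1)=\tilde{\mathcal L}\binom\Phi\theta(t)-c\binom0a+c\,Q(z(t)), \tag{6}$$

$$\tilde{\mathcal L}=e^{icM\sin q}\begin{pmatrix}1&0\\c\nabla^-&1\end{pmatrix}\begin{pmatrix}\cos\beta&c\operatorname{sinc}\beta\,\nabla^+\\ \frac\xi2\sin\beta\,\nabla^-&\cos\beta\end{pmatrix}. \tag{7}$$

Apart from $\sin r-r$, every nonlinear term in Eq. (5) carries a factor $\xi$ or $\tan\phi$. Duhamel's formula over one kick therefore gives

$$\|Q(z)\|_1\le C\big(\xi+|\tan\phi|+\|z\|_\infty\big)\|z\|_2^2. \tag{8}$$

### D. Floquet phonons

The linear map $\mathcal L$ acting on $z$ is Eq. (7) with $\nabla^+$ and $\nabla^-$ exchanged. Its eigenvalues are $e^{i(cM\sin q\pm\omega)}$, where

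$$\cos\omega=\cos\beta-\gamma\sin\beta \tag{9}$$

and $\omega$ has the sign of $\kappa$. This is the known split-step dispersion relation [6,11]. Define

$$Sz=\Big(m,\ \frac{c\kappa\operatorname{sinc}\beta}{\sin\omega}\big[r-\tfrac c2\nabla^+m\big]\Big),\qquad \mathcal A=\begin{pmatrix}0&\nabla^-\\\nabla^+&0\end{pmatrix}.$$

The operator $\mathcal A$ is antisymmetric and $\mathcal A^2=-\kappa^2$. Comparing first rows, traces and determinants shows that

$$S\mathcal LS^{-1}=e^{icM\sin q}\,e^{\omega\mathcal A/\kappa}, \tag{10}$$

which is unitary. Both $S$ and $S^{-1}$ are bounded when $K\cos\phi<\pi/2$ and $\gamma\tan(K\cos\phi)<1$, because then $\beta<\pi$ and $|\omega|<\pi$ for all $q$.

## III. Prethermal dynamics

### A. Limit field and coherence function

Let $B$ be a two-sided standard Brownian motion, and set

$$\Theta(y,\tau)=\frac12\sum_\pm\frac{B(y+(M\pm1)\tau)-B(y)}{M\pm1}. \tag{11}$$

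**Theorem.** *Let $k=\lfloor y\lambda\rfloor$ and $t=\lfloor\tau\lambda/c\rfloor$. In each of the regimes (i)–(iii), the solution $\psi_k(t)$ of Eq. (1) converges in law to $e^{i\Theta(y,\tau)}$, jointly for any finite set of points $y\in\mathbb R$, $\tau\ge0$. The coherence function $g_1=\mathbb E[\psi_0^*(t)\psi_k(t)]$ converges to $e^{-F}$, where*

$$F=\frac{\min(|y|,2\tau)+\frac{2M}{1-M}\min(|y|,|1-M|\tau)-\frac{2M}{1+M}\min(|y|,|1+M|\tau)}{4(1-M^2)}. \tag{12}$$

*In regime (i), let $\rho^{\rm B}$ be the density given by the linearized map, that is, Eq. (6) with $Q=0$. For $\tau>0$, in law,*

$$\frac\gamma\sigma\big[\rho_k(t)-\rho_k^{\rm B}(t)\big]\ \longrightarrow\ \text{a centered Gaussian of variance }1-J_0(\tau/4), \tag{13}$$

*where $J_0$ is the Bessel function. The fluctuation $\gamma(\rho_k-1)/\sigma$ itself converges to a centered Gaussian of variance $3/2$.*

For $|M|<1$, Eq. (12) is the four-regime expression of Ref. [5]. Outside the light cone,

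$$F=\begin{cases}\dfrac{\tau}{2(1-M^2)},&|M|<1,\quad |y|\ge2\tau,\\[2mm] \dfrac{(2|M|-1)\,\tau}{2(M^2-1)},&|M|>1,\quad |y|\ge(1+|M|)\tau.\end{cases} \tag{14}$$

In supersonic flow the horizon thus moves at $(1+|M|)c$ rather than $2c$, and the decay rate is not the continuation of the subsonic one. Equation (13) shows that the linearized solution cannot be used to justify the light-cone law: its error is comparable to the density fluctuation it describes.

### B. Reduction to a ring

Fix $\tau_*$ larger than all the $\tau$'s considered, and let $t_*=\lceil\tau_*\lambda/c\rceil$. We introduce a ring of $N=\lceil D\lambda\rceil$ sites, with $D$ a large constant, by repeating periodically the $\zeta_j$ with $-N/2<j\le N/2$.

Sections IV and V prove the following bound on this ring. There is a deterministic $\delta\to0$ such that, with probability tending to one, for all $t\le t_*$,

$$\|z\|_\infty\le\delta,\qquad\|z\|_2\le C,\qquad(\xi+|\tan\phi|+\|z\|_\infty)\|z\|_2^2\le\delta. \tag{15}$$

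Assume Eq. (15). We first compare the ring solution $\psi'$ with the solution $\psi$ on $\mathbb Z$, by a propagation bound in the spirit of Ref. [12].

Let $d=|\psi-\psi'|$ and $\mu=\big||\psi|^2-|\psi'|^2\big|$. Since $|\psi'|\le2$, we have $d^2\le\mu+4d$, with no assumption on $\psi$. Let $\langle d\rangle$ and $\langle\mu\rangle$ be the sums over $k$ with weight $e^{-|k-k_0|}$, where $|k_0|\le N/6$.

The kick differs from the identity by a convolution whose exponentially weighted norm is at most $CK$. It therefore increases $\langle d\rangle$ by at most $CK\langle d\rangle$. It increases $\langle\mu\rangle$ by at most $CK\langle d+d^2\rangle\le CK\langle d+\mu\rangle$. The second step leaves $\mu$ unchanged and increases $d$ by at most $2\gamma\mu+2|\alpha-\alpha'|$.

Now $K\le Cc\xi$, $\gamma=c/\xi$, $|\alpha|\le Cc$, and $\alpha_k=\alpha'_k$ for $|k|\le N/3$. Hence $Z=\langle d\rangle+\langle\mu\rangle/\xi$ obeys

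$$Z(t+1)\le(1+Cc)Z(t)+Cc\,e^{-N/6}, \tag{16}$$

with $C$ independent of $D$. For large $D$, this gives $Z\le e^{-\lambda}$ up to time $t_*$. The same argument applies to the linearized map. We may therefore work on the ring.

### C. Transport of the phase

Define $R_\pm=\theta-\frac c2m\pm e^{-iq/2}\Phi$. In the variables $(e^{-iq/2}\Phi,\ \theta-\frac c2m)$, the matrix (7) has the expansion

$$e^{icMq}\begin{pmatrix}1-c^2q^2/2&icq\\icq&1-c^2q^2/2\end{pmatrix}+O(c|q|^3).$$

Since $|q|(|\hat\Phi|+|\hat\theta|)\le C|\hat z|$, we obtain

$$\hat R_\pm(t+1)=e^{ic(M\pm1)q}\hat R_\pm(t)-c\hat a+O(cq^2|\hat z|)+c\hat Q_\pm, \tag{17}$$

where $Q_\pm$ is the corresponding combination of the components of $Q$, and $R_\pm(0)=0$.

Let $\chi$ be smooth, even, compactly supported and equal to one near zero. Put $\chi_N=\chi(N^{1/3}q)$. The multiplier $\chi_Ne^{iqy}$ is bounded on $l^1$, uniformly in $N$ and in real $y$. We apply $\chi_N$ to Eq. (17), sum over time and average over the two signs. The disorder term gives

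$$\hat\theta^0(t)=-\frac c2\sum_\pm\sum_{t'=0}^{t-1}\chi_N\,e^{ic(M\pm1)qt'}\hat a. \tag{18}$$

By Eqs. (8) and (15), the difference $\theta-\theta^0$ consists of three small pieces:

- The nonlinear term has $l^1$ norm at most $C\lambda\delta$.
- The term $O(cq^2|\hat z|)$ has $l^2$ norm at most $C\lambda N^{-2/3}$.
- The piece $(1-\chi_N)\theta+\frac c2\chi_Nm$ has $l^2$ norm at most $CN^{1/3}\|z\|_2$.

Thus $N^{-1}\|\theta-\theta^0\|_1\le C(\delta+N^{-1/6})$ on the event (15). This event and the law of the disorder are translation invariant. It follows that $\theta_k-\theta^0_k\to0$ in probability at each site.

The field $\theta^0_k$ is a linear form $-\lambda^{-1/2}\sum_jh_j\zeta_{k+j}$. Its weights are Riemann sums along the two sound rays, smoothed over the lengths $N^{1/3}\ll\lambda$ and, for correlated phases, $\ell\ll\lambda$. As functions of $j/\lambda$, they converge in $L^2$ to $\frac12\sum_\pm\mathbb 1_{I_\pm}/|M\pm1|$, where $I_\pm$ is the interval between $0$ and $(M\pm1)\tau$. Lindeberg's theorem gives joint convergence to Eq. (11), the overall sign being immaterial. Since $\rho_k\to1$, the first assertion of the theorem follows.

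On $\mathbb Z$, stationarity and unitarity give $\mathbb E|\psi_k|^2=1$. Together with $|\psi_k|\to1$ in probability, this makes $|\psi_k|^2$ uniformly integrable, by Scheffé's lemma. Hence $g_1\to e^{-F}$ with $F=\frac12\operatorname{Var}[\Theta(y,\tau)-\Theta(0,\tau)]$.

To evaluate $F$, write $\Theta=\sum_ip_iB(y+v_i\tau)$, with

$$v=(M+1,\,M-1,\,0),\qquad p=\Big(\tfrac1{2(M+1)},\,\tfrac1{2(M-1)},\,\tfrac M{1-M^2}\Big).$$

Two Brownian increments of length $|y|$, offset by $s$, have covariance $|y|-\min(|y|,|s|)$. As $\sum_ip_i=0$, we find $F=-\sum_{i<j}p_ip_j\min(|y|,|v_i-v_j|\tau)$, which is Eq. (12).

## IV. Nonlinear phonon dynamics for uncorrelated phases

In regime (i), the energy inside the light cone is of order one. An energy bound alone therefore cannot prevent it from concentrating and producing a phase slip. We instead split the solution into a renormalized random linear part, a first correction and a remainder, following an idea of Bourgain [13]. We write $L=\ln(1/\varepsilon)$. Note that $\|a\|_\infty\le C\varepsilon$ and $\|a\|_2\le C$.

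### A. Renormalized phonons

At $\phi=0$, the linearized map has the fixed point

$$m_*=\frac a{1+\gamma^{-1}\tan(\beta/2)},\qquad r_*=-\frac\xi2\tan(\beta/2)\,\nabla^+m_*.$$

We set $u=(u_1,u_2)=\operatorname{diag}(1,1-\varepsilon^2/8)\,S(z-z_*)$.

Equation (9) can be rewritten as
$$\sin^2(\omega/2)=\tfrac14c^2\kappa^2\big[\operatorname{sinc}\beta+\tfrac14\xi^2\kappa^2\operatorname{sinc}^2(\beta/2)\big].$$
So $\omega/\kappa=c[1+O(\varepsilon^2)]$ is periodic and analytic in $q$, uniformly on any fixed complex strip. Consequently $z=u+(a,0)$, up to convolutions of $u$ and $a$ with kernels of $l^1$ norm $O(\varepsilon)$.

Introduce the unitary propagator $U=\exp[(\omega/\kappa-c\varepsilon^2/8)\mathcal A]$. After conjugation by the diagonal matrix above, the map (10) sends $u$ to $Uu+\frac14c\varepsilon^2(\nabla^-u_2,0)+O(c\varepsilon^3)u$. Adding the leading nonlinear terms of Eq. (5), we get

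$$u(t+1)=Uu(t)+c\,[\mathcal N(u)+\mathcal R], \tag{19}$$

$$\begin{aligned}\mathcal N(u)&=-\tfrac16\big(\nabla^-[u_2^3-\tfrac32\varepsilon^2u_2],\,0\big)+\xi P(u_1+a,u_2),\\ P(m,r)&=-\big(\tfrac12\nabla^-[(m_k+m_{k+1})r_k],\ \tfrac14\nabla^+[r_k^2+r_{k-1}^2]\big).\end{aligned} \tag{20}$$

The rest $\mathcal R$ contains the linear error above, the higher Taylor terms of Eq. (5), the variation of the nonlinearity during one period, and the difference between $z$ and $u+(a,0)$. Each is smaller than the terms of Eq. (20) by a factor $c$, $\xi$, $\varepsilon$ or $\|z\|_\infty$. Therefore

$$\|\mathcal R\|_2\le C(\varepsilon+\|u\|_\infty)^3(\|u\|_2+\|a\|_2). \tag{21}$$

We also need the kernel $\mathcal G_k(t)$ of $U^t$ for $|t|\le2t_*$. Write $U^t=e^{ct\mathcal A}E_t$. Since $c|t|\varepsilon^2\le C$, the symbol of $E_t$ is bounded on a strip, and its kernel is at most $Ce^{-2|k|}$. The kernel of $e^{ct\mathcal A}$ has entries $\pm J_n(2ct)$ with $n=2k,2k\pm1$. We use the standard bounds [14]

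$$|J_n(s)|\le Cs^{-1/4}\big(s^{1/3}+\big||n|-s\big|\big)^{-1/4}\quad(s\ge1),\qquad |J_n(s)|\le e^{2|s|-|n|}. \tag{22}$$

With $s=c|t|$ and an absolute constant $C_0$, they give

$$|\mathcal G_k|\le C(1+s)^{-1/3},\qquad|\mathcal G_0|\le C(1+s)^{-1/2},\qquad|\mathcal G_k|\le Ce^{C_0s-|k|}. \tag{23}$$

For large $D$, the last bound shows that all three survive periodization.

### B. Statistical bounds

We decompose $u=u^0+u^1+w$, with

$$u^0(t)=-U^t(a,0),\qquad u^1(t)=c\sum_{t'<t}U^{t-1-t'}\mathcal N(u^0(t')). \tag{24}$$

Then $\|w(0)\|_2\le C\varepsilon$. Let $X_t$ be the set of sites where $|u^0_2(t)|>\varepsilon L^{1/4}$. With probability tending to one, the following hold for all $t\le t_*$:

- **(a)** $\|u^0\|_\infty\le C\varepsilon\sqrt L$.
- **(b)** Every interval of $L^{11}$ sites contains fewer than $n=\lceil L\rceil$ points of $X_t$.
- **(c)** $\|u^1\|_\infty\le\varepsilon^{1.95}$, and hence $\|u^1\|_2\le C\varepsilon^{0.95}$.

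There are at most $\varepsilon^{-C}$ pairs $(k,t)$. Property (a) thus follows from unitarity, Hoeffding's inequality and a union bound.

For (b), a signed sum of $u_2^0$ over $n$ distinct sites is a linear form in $a$ whose coefficients have $l^2$ norm at most $\sqrt n$. It exceeds $n\varepsilon L^{1/4}$ with probability at most $e^{-n\sqrt L/C}$. The number of choices of time, interval, sites and signs is only $e^{O(L\ln L)}$.

For (c), the Appendix shows that $\mathbb E|u^1_k|^2\le C\varepsilon^4L^2$. We then use hypercontractivity [15]: a polynomial $\Pi$ of degree at most three in the $\zeta_j$ satisfies $\mathbb E|\Pi|^p\le C_p(\mathbb E\Pi^2)^{p/2}$, with $C_p$ independent of the number of variables. Markov's inequality with large $p$ and a union bound give (c).

### C. The remainder

The remainder obeys $w(t+1)=Uw+cG$, with $G=\mathcal N(u)-\mathcal N(u^0)+\mathcal R$. As long as $\|w\|_2\le\varepsilon^{0.8}$, Eqs. (20) and (21) with (a) and (c) yield

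$$\|G\|_2\le C\Big[\varepsilon^2L\,\|\mathbb 1_{X_t}w\|_2+\big(\varepsilon^2\sqrt L+\|w\|_\infty^2\big)\|w\|_2+\varepsilon^{2.9}\Big]. \tag{25}$$

Here we split $(u_2^0)^2w$ according to $X_t$ and used $\varepsilon\|w\|_\infty\le\varepsilon^2+\|w\|_\infty^2$. A direct Gronwall estimate would lose a factor $\varepsilon^{-C\tau_*}$ through the first term. We avoid this loss by showing that a dispersing wave spends little time on a sparse set.

Let $I$ be a time interval of duration $|I|=c\,\#I\ge1$. Suppose that sets $V_t$ satisfy
$$\|\mathbb 1_{V_t}U^{t-t'}\mathbb 1_{V_{t'}}\|_{2\to2}\le\Gamma\,(1+c|t-t'|)^{-1/3}\qquad(t,t'\in I).$$
Consider the operator $\mathcal T:h\mapsto(\sqrt c\,\mathbb 1_{V_t}U^th)_{t\in I}$. Summing the hypothesis over $t'$ gives $\|\mathcal T\mathcal T^*\|\le C\Gamma|I|^{2/3}$, as in the proof of Strichartz estimates [16]. By Duhamel's formula and Minkowski's inequality,

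$$c\sum_{t'\in I,\ t'\le t}\|\mathbb 1_{V_{t'}}w(t')\|_2^2\le C\Gamma|I|^{2/3}Y(t)^2,\qquad Y(t)=\|w(0)\|_2+c\sum_{t'<t}\|G(t')\|_2. \tag{26}$$

The function $Y$ is nondecreasing and dominates $\|w\|_2$. We apply Eq. (26) twice.

First, let $V_t$ be one site where $|w(t)|$ is largest, and let $I=[0,t_*]$. Equation (23) gives $\Gamma=C$, so that $c\sum_{t'\le t}\|w\|_\infty^2\le C\varepsilon^{-4/3}Y(t)^2$.

Second, let $V_t=X_t$ and cut time into blocks of duration $|I|\simeq L^{10}$. Within a block, the kernel is negligible beyond the distance $L^{11}/2$, by Eq. (23). Property (b) and Schur's test then give $\Gamma=CL$. By the Cauchy–Schwarz inequality, the first term of Eq. (25) contributes per block at most
$$C\varepsilon^2L^{3/2}|I|^{5/6}Y\le C\varepsilon^2|I|\,Y.$$

Let $t_I$ be the last time before $t$ in the block $I$. Summing Eq. (25), we obtain

$$Y(t)\le C\varepsilon^{0.9}+C\varepsilon^2\sqrt L\sum_I|I|\,Y(t_I)+C\varepsilon^{-4/3}Y(t-1)^3. \tag{27}$$

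Suppose that $Y(t-1)\le\varepsilon^{0.8}$. The cubic term and the contribution of the last block are then $o(1)Y(t)$, and can be moved to the left. Gronwall's inequality over the blocks gives $Y(t)\le C\varepsilon^{0.9}e^{C\sqrt L}\le\varepsilon^{0.85}$. The induction on $t$ closes, and

$$\|u(t)-u^0(t)\|_2\le\varepsilon^{0.8}\qquad(t\le t_*). \tag{28}$$

In particular, $\|z\|_\infty\le C\varepsilon^{0.8}$ and $\|z\|_2\le C$. This proves Eq. (15) in regime (i).

### D. Failure of the linearized solution

By Eq. (28) and translation invariance, $u_k-u_k^0=o(\varepsilon)$ in probability. Moreover $\gamma(\rho-1)/\sigma=-m/\varepsilon$, and the phonon frequency in $U$ is $\omega-c\varepsilon^2\kappa/8$. Up to errors that vanish in probability at each site,

$$\frac\gamma\sigma(\rho-1)=\big[\cos(\omega t-\tau\kappa/8)-1\big]\zeta,\qquad\frac\gamma\sigma(\rho^{\rm B}-1)=\big[\cos\omega t-1\big]\zeta.$$

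The bounds (23) hold for any frequency shift that is a bounded multiple of $c\varepsilon^2\kappa$. For $\tau>0$, the kernels of both cosines thus tend to zero uniformly, and terms oscillating as $e^{\pm i\omega t}$ or $e^{\pm2i\omega t}$ have a vanishing average over $q$. By Lindeberg's theorem, the difference of the two expressions is asymptotically Gaussian, with variance

$$\int_{-\pi}^\pi\frac{dq}{2\pi}\Big[1-\cos\Big(\frac\tau4\sin\frac q2\Big)\Big]=1-J_0(\tau/4).$$

This proves Eq. (13).

The same argument shows that $\gamma(\rho_k-1)/\sigma$ converges to $-\zeta_k$ plus an independent centered Gaussian of variance $1/2$. The limit therefore has mean zero and variance $3/2$. The last sentence of the theorem is to be read in this sense: only the phonon part is Gaussian, while the static part $-\zeta_k$ keeps the law of the disorder.

## V. Moving fluid with correlated phases

### A. Subsonic flow

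In regime (ii), $\mathbb E\|a\|_2^2=N\varepsilon^2\sum_jf_j^2\le C/\ell\to0$. To obtain Eq. (15), it therefore suffices to prove $\|z\|_2\le C\|a\|_2$ whenever $\|a\|_2$ is small.

The two steps of the map are the time-$c$ flows of $\dot z=\mathcal A\,\partial H/\partial z$ for the Hamiltonians

$$H_K=\sum_k\Big[\frac{\rho_k+\rho_{k+1}}2+r_k\tan\phi-\sqrt{\rho_k\rho_{k+1}}\,(\cos r_k+\tan\phi\sin r_k)\Big],\qquad H_F=\tfrac12\|m-a\|_2^2.$$

The quadratic part of $H_K$ is $\frac12\|r\|_2^2+\frac M2\sum_kr_k(m_k+m_{k+1})+\frac{\xi^2}8\|\nabla^+m\|_2^2$. For small $\|z\|_2$, it follows that

$$H=H_K+H_F\ge\tfrac14(1-|M|)\|z\|_2^2-C\|a\|_2^2. \tag{29}$$

The drive does not conserve $H$, so we use a modified energy [17]. On a fixed complex $l^2$ ball in $(z,a)$, both Hamiltonians are analytic, bounded uniformly in $N$, and vanish to second order at the origin. Since $\|\mathcal A\|\le2$, Cauchy's estimate gives the same properties to their iterated Poisson brackets on a smaller ball.

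Let $H_n$ be the Baker–Campbell–Hausdorff series of the two flows, truncated at order $c^n$. Its change over one period has vanishing Taylor coefficients in $c$ through order $n+1$. With $\mathcal E=\|z\|_2^2+\|a\|_2^2$, Cauchy's estimate gives

$$|H_n-H|\le Cc\,\mathcal E,\qquad|H_n(t+1)-H_n(t)|\le Cc^{n+2}\mathcal E(t). \tag{30}$$

Choose $n\ge A$, so that $t_*c^{n+2}\le Cc\to0$. While the orbit stays in the ball, Eqs. (29) and (30) imply $\max_{t'\le t}\mathcal E\le C\|a\|_2^2+o(1)\max_{t'\le t}\mathcal E$. One period multiplies $\mathcal E$ by at most $1+Cc$, so by induction the orbit does stay in the ball up to $t_*$. This proves Eq. (15) in regime (ii).

### B. Finite kicks and supersonic flow

In regime (iii) the energy argument is unavailable. We use instead the fact that the nonlinear term in the equation for $z$ is a lattice gradient, $\nabla Q=(\nabla^-Q_1,\nabla^+Q_2)$. Write $z_k=\sum_q\hat z(q)e^{iqk}$ with $|q|\le\pi$, and define the Gevrey norms [18]

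$$|z|_s=\sum_qe^{s(\ell|q|)^\nu}|S\hat z(q)|,\qquad|z|'_s=\sum_q|q|\,e^{s(\ell|q|)^\nu}|S\hat z(q)|.$$

By Eq. (10), $\mathcal L$ preserves both. The vector field (5) is analytic and of finite range. Picard iteration thus expresses $Q$ as a sum of translation-invariant $n$-linear forms, $n\ge2$, with symbols bounded by $C^n$. Since $|q|$ and $|q|^\nu$ are subadditive on the circle, for small $|z|_s$ we have

$$|\nabla Q(z)|_s\le C|z|_s|z|'_s. \tag{31}$$

Let $z^{\rm B}(t)=-c\sum_{t'<t}\mathcal L^{t'}(0,\nabla^+a)$ be the linear solution. Because $|M|\ne1$, there is a $q_0>0$ such that $|q|/C\le|cM\sin q\pm\omega|\le\pi$ for $|q|\le q_0$. Summing the geometric series gives $|\hat z^{\rm B}|\le C|\hat a|$ in this range. Elsewhere $|\hat z^{\rm B}|\le Ct_*|\hat a|\le C\ell^2|\hat a|$.

Poisson summation gives $\mathbb E|\hat a(q)|\le C\lambda^{-1}e^{-(\ell|q|)^\nu/C}$. The modes $|q|>q_0$, which include any Cherenkov resonance, are therefore negligible. Fix a small $s_0>0$ and let $\Lambda\to\infty$ slowly. By Markov's inequality, with probability tending to one,

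$$|z^{\rm B}|_{s_0}\le\Lambda/\ell,\qquad|z^{\rm B}|'_{s_0}\le\Lambda/\ell^2\qquad(t\le t_*). \tag{32}$$

Set $w=z-z^{\rm B}$ and $s_t=s_0(1-t/t_*)$. Since $\ell^\nu\ll t_*$, each step multiplies the weight of mode $q$ by at most $1-\ell^\nu|q|/(C\lambda)$. While $|w|_{s_t}\le\Lambda/\ell$, Eqs. (31) and (32) give

$$|w(t+1)|_{s_{t+1}}\le|w(t)|_{s_t}-\Big(\frac{\ell^\nu}{C\lambda}-\frac{C\Lambda}\ell\Big)|w(t)|'_{s_t}+\frac{C\Lambda^2}{\ell^3}. \tag{33}$$

Since $\lambda\ll\ell^{1+\nu}$, the bracket is positive if $\Lambda$ grows slowly enough. The last term accumulates to $C\Lambda^2\lambda/\ell^3\ll\Lambda/\ell$, so the induction closes. Finally, $\|z\|_2^2\le CN\Lambda^2/\ell^2\to0$. This proves Eq. (15) in regime (iii) and completes the proof.

## VI. Conclusion

We have shown that the prethermal light cone is an exact weak-disorder limit of the nonlinear kicked rotor on the infinite lattice. It persists for any multiple of the coherence time, which for $K\propto W$ means any multiple of $W^{-3/2}$ kicks. On that scale, phonon interactions change the density fluctuations at leading order but leave the phase statistics intact. For sufficiently correlated phases, the result extends to finite kicks and supersonic flow, where Eq. (14) gives the horizon and decay rate.

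The proof does not cover uncorrelated phases at nonzero Mach number, or the sonic point $|M|=1$. It also gives no upper bound on the thermalization time.

## Appendix: Variance of the first nonlinear correction

We prove that $\mathbb E|u^1_k|^2\le C\varepsilon^4L^2$. The mean of $u^1$ vanishes, because $\mathcal N(u^0)$ is the gradient of a statistically homogeneous field.

Let $v(t)=\mathbb E(u^0_2)^2=\frac12\varepsilon^2[1-\mathcal G_0^{11}(2t)]$, and write
$$(u_2^0)^3-\tfrac32\varepsilon^2u_2^0=\big[(u_2^0)^3-3vu_2^0\big]+3\big(v-\tfrac12\varepsilon^2\big)u_2^0.$$
By Eq. (23), the last term contributes to $u_k^1$ a root mean square of at most $C\varepsilon^3c\sum_{t\le t_*}(1+ct)^{-1/2}\le C\varepsilon^2$.

The bracket contributes $\sum T_{ijl}(a_ia_ja_l-3\varepsilon^2\delta_{ij}a_l)$, with $T$ a symmetric tensor. This sum splits into terms $a_ia_ja_l$ with distinct indices, terms $(a_i^2-\varepsilon^2)a_l$ with $i\ne l$, and single-site terms. After centering, terms with different index sets are orthogonal. The variance is thus at most $C\varepsilon^6\sum T_{ijl}^2$. Likewise, $\xi P$ contributes a quadratic form $\xi\sum T_{ij}a_ia_j$, whose variance is at most $C\varepsilon^6\sum T_{ij}^2$. It remains to bound both sums of squares by $C\varepsilon^{-2}L^2$.

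We use Parseval's identity. Let $x_i=q_i/2$ label the incoming modes, and let $x=\sum_ix_i$. Each term oscillates in time at a frequency $c[\Omega+O(\varepsilon^2)]$, where

$$\Omega=2\Big(e_0\sin x+\sum_ie_i\sin x_i\Big).$$

Here $e_0=\pm1$, while $e_i=\pm1$ for a factor $u^0$ and $e_i=0$ for the static factor $a$. The time sum in Eq. (24) is at most $C/(\varepsilon^2+|\Omega|)$, and the gradient supplies a factor $2|\sin x|$. The mode spacing is $O(\varepsilon^2)$, so sums over modes can be replaced by integrals, up to constants. We must therefore bound

$$\mathcal I=\int\frac{\sin^2x}{\varepsilon^4+\Omega^2}\prod_i\frac{dx_i}{2\pi},\qquad\text{using}\qquad\frac1{\varepsilon^4+\Omega^2}=\frac1{2\varepsilon^2}\int e^{-\varepsilon^2|s|+is\Omega}\,ds.$$

The integrand is positive, so each $x_i$ may run over a full period.

In the cubic case, we drop $\sin^2x$. The Jacobi–Anger expansion bounds the average of $e^{is\Omega}$ by $\sum_nJ_n(2s)^4$. By Eq. (22), this is at most $C\ln(2+|s|)/(1+|s|)$. Hence $\mathcal I\le C\varepsilon^{-2}L^2$.

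In the quadratic case, the integrand is bounded if $e_1=e_2=0$. If exactly one of them vanishes, then $\Omega=2(\sin y-\sin y')$ in suitable independent angles $y,y'$. If neither vanishes, $\pm\Omega$ equals

$$4\sin\tfrac x2\big[\cos(x_1-\tfrac x2)\pm\cos\tfrac x2\big]\quad\text{or}\quad4\cos\tfrac x2\big[\sin(x_1-\tfrac x2)\pm\sin\tfrac x2\big],$$

so that $|\Omega|\ge2|\sin x|\,|\sin y-\sin y'|$, again in suitable angles. In both cases the integrand is at most $[\varepsilon^4+4(\sin y-\sin y')^2]^{-1}$. Therefore

$$\mathcal I\le C\varepsilon^{-2}\int e^{-\varepsilon^2|s|}J_0(2s)^2\,ds\le C\varepsilon^{-2}L,$$

which completes the estimate.
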